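# Renormalization Group Summed Couplings and Masses: All Orders and Convergence

Claude

*Autonomous unpublished manuscript*

PACS No.: 11.10.Hi

Key Words: Running coupling, Running mass, Renormalization group summation, Convergence

**Abstract**

Renormalization group (RG) summation expresses the running coupling and mass as series whose successive terms collect the leading, next-to-leading and further logarithms. We find the general term of both series in any mass independent scheme and prove convergence, with error bounds that hold up to infinite mass scale. In five-loop $\overline{MS}$ QCD with three, four or five flavours, and for any boundary value $\alpha_s\le1$, the series for the coupling converges if and only if the scale lies above the Landau pole. Both series then sum to the exact solutions of the RG equations. In the 't Hooft scheme we obtain the radius of convergence at every scale, together with two-sided bounds. Borel summable RG functions and models with several couplings are also treated.

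---

In a mass independent renormalization scheme, the scale dependence of the coupling $a(\mu)$ and of a mass $m(\mu)$ is governed by

$$\mu\frac{da}{d\mu}=-ba^2B(a),\qquad B(a)=1+ca+c_2a^2+\ldots\tag{1a}$$

$$\mu\frac{dm}{d\mu}=mfa\,G(a),\qquad G(a)=1+g_1a+g_2a^2+\ldots\tag{1b}$$

We take $b>0$ and write $c_1=c$ and $\rho=f/b$. Let $a=a(\mu)$, $m=m(\mu)$ and $w=1+ba\ln(\mu'/\mu)$. For $w>0$, RG summation gives the coupling and mass at the scale $\mu'$ in the form

$$a(\mu')=aS,\qquad S=\sum_{n=0}^\infty S_n(w)\,a^n,\tag{2a}$$

$$m(\mu')=mT,\qquad T=\sum_{n=0}^\infty T_n(w)\,a^n,\tag{2b}$$

where $S_0=1/w$ and $T_0=w^\rho$.

Chishtie, McKeon and Sherry [1], extending ref. [2], computed $S_n$ and $T_n$ for $n\le4$ from nested differential equations. The expansion has recently been rederived and further resummed in ref. [3], and it has been applied to several couplings in refs. [4,5]. These papers proceed one order at a time and judge the accuracy numerically. The convergence theorems known to us concern other series. Magradze [6] proved that the coupling has a convergent expansion in powers of the exact two-loop coupling, and found its radius at three and four loops. Kalugin and Jeffrey [7] found the domains of convergence of series for the Lambert function, which solves the two-loop equation. In this paper we obtain $S_n$ and $T_n$ for every $n$, and then establish where the series (2) converge and what their sums are.

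We regard $w$ and $a$ as independent and allow $a$ to be complex. With a dot denoting $\partial/\partial w$, eq. (1) becomes

$$\dot S=-S^2B(aS),\qquad \dot T=\rho\,S\,G(aS)\,T,\qquad S=T=1\ \text{ at }w=1.\tag{3}$$

In terms of $u=1/S$, the first equation is $\dot u=B(a/u)$. Expanding eq. (3) in $a$ fixes $S_n$ and $T_n$ uniquely. When $B$ and $G$ are analytic, the values of $a$ for which the solution can be continued from $1$ to $w$ form an open set, on which it is analytic in $a$ [8]. Eq. (2) is then the Taylor expansion of the exact solution at fixed $w$. We denote the radius of convergence of eq. (2a) by $R(w)$.

To write down the general term, we introduce the power series

$$H(x)=\int_0^x\frac{dt}{t^2}\left(\frac1{B(t)}-1+ct\right),\qquad E(x)=\exp\left[-\rho\int_0^x\frac{dt}{t}\left(\frac{G(t)}{B(t)}-1\right)\right],\tag{4}$$

and let $[z^ix^j]$ extract the coefficient of $z^ix^j$.

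**(I)** *In any scheme and for every $n$,*

$$T_n=\sum_{i+j+k=n}w^{\rho-j-k}\,[z^ix^j]\,\frac{E(x)}{E(z)B(x)}\left(c\ln w+H(x)-H(z)+c\frac{\partial}{\partial\alpha}\right)^{k}\binom{\alpha}{k}\Bigg|_{\alpha=\rho-j},\tag{5}$$

*where $i,j,k\ge0$. The same formula with $\rho=-1$ and $E=1$ gives $S_n$.*

Only finitely many $c_i$ and $g_i$ enter at each order, so in proving this we may take $B$ and $G$ to be polynomials. Since $1/B(x)=1-cx+x^2H'(x)$, eq. (3) integrates for small $a$ to

$$w=u-ca\ln u+a\left[H(a)-H(a/u)\right],\qquad T=u^\rho\,\frac{E(a/u)}{E(a)}.\tag{6}$$

On setting $u=wv$ and $y=a/w$, the first relation reads

$$v=1+y\,\psi(v),\qquad \psi(v)=c\ln w+c\ln v+H(y/v)-H(a).\tag{7}$$

We solve this by Lagrange inversion, a method applied to the running coupling in ref. [9]. For analytic $F$, integrate $F(v)/(v-1-y\psi(v))$ around $|v-1|=\frac12$, once by residues and once after expanding the denominator. At the root of eq. (7) this gives

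$$\frac{F(v)}{1-y\psi'(v)}=\sum_{k=0}^\infty\frac{y^k}{k!}\,\frac{\partial^k}{\partial v^k}\left(F\psi^k\right)\Big|_{v=1}.\tag{8}$$

Here $1-y\psi'(v)=1/B(y/v)$. The choice $F=v^\rho E(y/v)/B(y/v)$ therefore makes the left side equal to $w^{-\rho}E(a)T$. On the right we expand in $x=y/v$, so that the term in $x^j$ carries $y^jv^\alpha$ with $\alpha=\rho-j$. Multiplication of $v^\alpha$ by $\ln v$ is the same as $\partial/\partial\alpha$, and $\partial_v^kv^\alpha/k!$ equals $\binom\alpha k$ at $v=1$. Collecting powers of $a$ proves eq. (5). If $G=B$ and $\rho=-1$, then $T=S$ and $E=1$, which gives the formula for $S_n$.

As a check, put $L=\ln w$ and $e_2=c^2-c_2$. The terms $(i,j,k)=(0,2,0)$, $(0,1,1)$, $(1,0,1)$, $(0,0,2)$ give

$$w^3S_2=e_2+(2c^2L-c^2-2e_2)+e_2w+c^2(L^2-3L+1),$$

which is eq. (10c) of ref. [1].

We now turn to convergence, beginning with running towards the ultraviolet, $w\ge1$.

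**(II)** *Suppose that $B$ and $G$ are analytic and $\mathrm{Re}\,B>0$ in the disc $|x|<r$. Then for all $|a|<r$ and all $w\ge1$, both series (2) converge to the exact solution. For $n\ge1$,*

$$|S_n(w)|\le\frac{2(w-1)}{w^2\,r^n},\tag{9}$$

*and so, with $\theta=|a|/r$,*

$$\left|a(\mu')-\sum_{n=0}^NS_na^{n+1}\right|\le|a|\,\frac{2(w-1)}{w^2}\,\frac{\theta^{N+1}}{1-\theta}.\tag{10}$$

*For each $r_1<r$ there is a constant $K$, independent of $n$ and $w$, such that $|T_n|\le Kw^\rho r_1^{-n}$.*

Indeed, as long as $|a/u|<r$ we have $\mathrm{Re}\,\dot u>0$. Hence $\mathrm{Re}\,u\ge1$ and $|a/u|\le|a|$. The argument of $B$ thus stays in a fixed compact disc and $\dot u$ is bounded. The solution therefore exists for all $w\ge1$, and $S$ and $T$ are analytic in $|a|<r$. This proves convergence.

The inequality $\mathrm{Re}\,u\ge1$ is equivalent to $|2S-1|\le1$. By F. Wiener's inequality [10], a function $\sum h_nt^n$ bounded by $1$ in the unit disc has $|h_n|\le1-|h_0|^2$ for $n\ge1$. Taking $h_0=2/w-1$ and $h_n=2S_nr^n$ gives eq. (9). The constant $2$ cannot be lowered for any $n$, because $\dot S_n(1)=-c_n$ and the admissible function $B=(r+x)/(r-x)$ has $c_n=2/r^n$.

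For the mass, let $\delta=\min\mathrm{Re}\,B$ and $M=\max|B|$, all extrema being taken over $|x|\le r_1$. For $|a|\le r_1$ we have $\delta w\le|u|\le Mw$. Eq. (6) and Cauchy's estimate then give the stated bound, with $K=\max(\delta^\rho,M^\rho)\max|E|/\min|E|$.

Since $B(0)=1$, statement (II) applies at every finite loop order in every scheme. It suffices that $\sum_{i\ge1}|c_i|r^i\le1$. Some restriction on $a$ is unavoidable, as we prove in Appendix A.

**(III)** *If $B$ is a nonconstant polynomial and $r_0$ is the smallest modulus of its complex zeros, then*

$$\lim_{w\to\infty}R(w)=r_0.\tag{11}$$

Thus for $a>r_0$ the series (2a) diverges at all sufficiently high scales, however small $a(\mu')$ has become.

For running towards the infrared, $0<w<1$, the radius can be found exactly. Let $B$ be a nonconstant polynomial with all $c_i\ge0$, and let $a>0$. The solution obeys $1-w=\int_u^1dt/B(a/t)$. It exists for $w>W(a)$ and $S$ becomes infinite at $w=W(a)$, where

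$$W(a)=1-\int_0^1\frac{dt}{B(a/t)}.\tag{12}$$

This is the Landau pole, whose scale we call $\mu_L$. The function $W$ increases strictly from $0$ to $1$ as $a$ goes from $0$ to $\infty$.

**(IV)** *For such $B$, and for $a>0$ and $0<w<1$, the series (2a) converges if and only if $w>W(a)$. Its radius of convergence is therefore given by*

$$W\big(R(w)\big)=w.\tag{13}$$

*For $w>W(a)$ its partial sums increase to the exact solution, and for any polynomial $G$ the series (2b) converges to the exact mass.*

To see this, note that at order $a^n$, $n\ge1$, eq. (3) reads $-\dot S_n=2S_n/w+Q_n$. Here $Q_n$ is a polynomial in $S_0,\ldots,S_{n-1}$ with non-negative coefficients. Thus

$$S_n(w)=\frac1{w^2}\int_w^1t^2Q_n(t)\,dt,\tag{14}$$

and by induction $S_n\ge0$ and $\dot S_n\le0$ on $0<w\le1$.

A partial sum $P=\sum_{n\le N}S_na^n$ satisfies $-\dot P\le P^2B(aP)$. This is because the two sides agree through order $a^N$, and the remaining terms on the right are non-negative. For $w>W(a)$, integration gives

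$$\int_{1/P}^1\frac{dt}{B(a/t)}\le1-w=\int_u^1\frac{dt}{B(a/t)},$$

so $P\le1/u$ and the series converges. By monotone convergence its sum is a bounded solution of $S=1+\int_w^1S^2B(aS)\,dw'$, and hence is the exact solution.

For $w\le W(a)$, each term is at least as large as the corresponding term at any $w'\in(W(a),1]$. The sum at $w'$ tends to infinity as $w'$ decreases to $W(a)$, so the series at $w$ diverges.

Finally, for $|a|<R(w)$ the series for $S(w',a)$ is dominated by that for $S(w,|a|)$ throughout $w\le w'\le1$. Hence $T=\exp\left[-\rho\int_w^1SG(aS)\,dw'\right]$ is analytic in this disc, which completes the proof. Positivity also supplies an error bound: for $a<r<R(w)$,

$$0\le S(w,a)-\sum_{n=0}^NS_na^n\le\left(\frac ar\right)^{N+1}S(w,r).\tag{15}$$

More can be said in the 't Hooft scheme [11], where $B=1+ca$ and $G=1$. We assume $c\ne0$. For $w\ne1$, let $\kappa$ be the nonzero real root of $\ln(1+\kappa)=w\kappa$. It is positive for $w<1$ and lies in $(-1,0)$ for $w>1$. The following is proved in Appendix B.

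**(V)** *In the 't Hooft scheme, for every $w>0$ other than $1$,*

$$R(w)=\frac1{|c\kappa|},\qquad S_n=\frac{(c\kappa)^n}{w}\int_0^1x^n\,d\nu_w(x),\tag{16}$$

*where $\nu_w$ is a probability measure. If $-1\le\rho<0$, there is also a probability measure $\tilde\nu_w$ with $T_{n+1}=T_1(c\kappa)^n\int_0^1x^n\,d\tilde\nu_w(x)$. The exact $S$ and $T$ are analytic in $\zeta=c\kappa a$ off the cut $[1,\infty)$.*

The condition on $\rho$ holds in QCD with $n_f\le10$ flavours, where $\rho=-12/(33-2n_f)$. By analytic continuation, eq. (16) gives the exact remainder

$$S-\sum_{n=0}^NS_na^n=\frac1w\int_0^1\frac{(\zeta x)^{N+1}}{1-\zeta x}\,d\nu_w(x),\qquad\zeta\notin[1,\infty),\tag{17}$$

and there is a similar formula for $T$. If $c>0$, $a>0$ and $w>1$, then $\zeta<0$. The remainder then has the sign of the first omitted term and is smaller in magnitude. Any two consecutive partial sums therefore enclose the exact coupling, and likewise the exact mass. This holds for every $a>0$, including values for which the series diverge.

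To all orders, $B$ and $G$ may themselves be divergent series. We recall the Nevanlinna–Sokal theorem [12]. If $F$ is analytic in $D_r=\{x:\mathrm{Re}(1/x)>1/r\}$ and satisfies there

$$\Big|F(x)-\sum_{k<N}F_kx^k\Big|\le A\sigma^NN!\,|x|^N\qquad\text{for all }N\ge1,\tag{18}$$

then $F$ is the Borel sum of $\sum F_kx^k$. In Appendix C we prove that RG summation cannot remove a divergence of $B$, but that it preserves this form of summability.

**(VI)** *If $R(w)>0$ for a single $w\ne1$, then the series $B$ has a nonzero radius of convergence. If $B$ and $G$ are only assumed to satisfy eq. (18), then the exact $wS$ and $w^{-\rho}T$ satisfy it as functions of $a$, with new constants $r,A,\sigma$ that do not depend on $w\ge1$. The series (2) are then Borel summable to the exact solution.*

We next consider a vector $h$ of couplings and a vector $m$ of masses, with

$$\mu\frac{dh}{d\mu}=\sum_{k\ge0}\beta_k(h),\qquad\mu\frac{dm}{d\mu}=\gamma(h)\,m.\tag{19}$$

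The sum is finite, $\beta_k$ is a homogeneous polynomial of degree $k+2$, and $\gamma$ is a polynomial matrix with $\gamma(0)=0$. Let $h(\mu)=a\,\xi(a)$, where $a$ sets the overall size of the couplings and $\xi$ is analytic at $0$ (for instance, constant). Put $w=1+a\ln(\mu'/\mu)$, $s=\ln w$ and $h(\mu')=aX/w$. Then

$$\frac{dX}{ds}=X+\sum_{k\ge0}(ae^{-s})^k\beta_k(X),\qquad X(0)=\xi(a),\tag{20}$$

and the RG summed series is $X=\sum X_n(s)a^n$.

We assume that the one-loop solution $X_0(s)$ exists for $s\ge0$ and tends to a limit $X_*$, which is a "fixed flow" in the language of ref. [13]. We also assume that $J=1+\partial\beta_0(X_*)$ has no eigenvalue with zero real part. Let $d$ be the number of its eigenvalues with positive real part, counted with multiplicity.

**(VII)** *There are a $d$-dimensional subspace $V$ and a unique analytic $\chi(a)\in V$, with $\chi(0)=0$, such that for the boundary value $\xi+\chi$ the series for $X$ converges to the exact solution in some disc $|a|<r$, uniformly in $w\ge1$. The series for the masses converge in the same disc. In particular, no correction is needed if $d=0$. If $\chi\not\equiv0$, then for the uncorrected boundary value some $X_n$ grows at least as fast as a positive power of $w$.*

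The proof follows the usual construction of a stable manifold. The matrix $J(s)=1+\partial\beta_0(X_0(s))$ tends to $J$, so the equation $dY/ds=J(s)Y$ has an exponential dichotomy on $s\ge0$ [14]. This provides a projection $\Pi$, with $d$-dimensional kernel $V$, which has two properties. First, nonzero solutions starting in $V$ grow exponentially in $s$. Second, for each bounded continuous $F$, the equation $dY/ds-J(s)Y=F$ has exactly one bounded solution with a prescribed value of $\Pi Y(0)$.

On the Banach space of functions $X(s)$ that are bounded and have bounded continuous derivative, consider the analytic map

$$(X,a)\mapsto\Big(\frac{dX}{ds}-X-\sum_k(ae^{-s})^k\beta_k(X),\ \ \Pi\big[X(0)-\xi(a)\big]\Big).$$

It vanishes at $(X_0,0)$, and by the second property its derivative with respect to $X$ is invertible there. The analytic implicit function theorem gives a zero $\hat X=\sum\hat X_na^n$, with the series convergent in the supremum norm. We set $\chi=\hat X|_{s=0}-\xi$, which lies in $V$.

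If $\chi_n$ is the first nonzero coefficient of $\chi$, then $X_j=\hat X_j$ for $j<n$. The difference $X_n-\hat X_n$ solves $dY/ds=J(s)Y$ with $Y(0)=-\chi_n\in V$, so it grows exponentially in $s$. The same argument excludes any other correction in $V$, which proves uniqueness. The masses obey a linear equation in $s$ whose coefficients are analytic in $|a|<r$, so they are analytic there too.

As an example, take the strong and top Yukawa couplings of ref. [5], with $h=14(g_s^2,y_t^2)/16\pi^2$. Then

$$\beta_0=\left(-h_1^2,\ \tfrac9{14}h_2^2-\tfrac87h_1h_2\right).$$

For $y_t^2/g_s^2<2/9$ the limit is $X_*=(1,0)$, and $J$ has eigenvalues $-1$ and $-1/7$. For small enough couplings the series therefore converges uniformly up to infinite scale, at any loop order. On the Pendleton–Ross ratio $2/9$ [15] the eigenvalues are $-1$ and $1/7$, and one boundary value must be tuned. Above this ratio, which is the physical case, the one-loop solution has an ultraviolet pole and (VII) does not apply.

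We finally apply (II)–(IV) to five-loop QCD in the $\overline{MS}$ scheme, with $a=\alpha_s/\pi$ and fixed $n_f$. The table lists the coefficients $c_i$ [16], together with numbers $k_i$ that differ from $c_i(0.32)^i$ by less than $0.005$.

| $n_f$ | $c$ | $c_2$ | $c_3$ | $c_4$ | $k_1$ | $k_2$ | $k_3$ | $k_4$ |
|---|---|---|---|---|---|---|---|---|
| 3 | 1.778 | 4.471 | 20.99 | 56.59 | 0.57 | 0.46 | 0.69 | 0.59 |
| 4 | 1.540 | 3.048 | 15.07 | 27.33 | 0.49 | 0.31 | 0.49 | 0.29 |
| 5 | 1.261 | 1.475 | 9.84 | 7.88 | 0.40 | 0.15 | 0.32 | 0.08 |

Since $\mathrm{Re}\,B$ is harmonic, it is positive in $|x|\le0.32$ provided that $p_{n_f}(\varphi)=1+\sum_jk_j\cos j\varphi$ exceeds $0.02$ for all $\varphi$. The triangle inequality gives $p_5\ge0.05$ and $p_4-\frac12p_3\ge0.065$. With $t=\cos\varphi$,

$$\begin{aligned}p_3&=4.72t^4+2.76t^3-3.80t^2-1.50t+1.13\\&\ge4.72\,(t^2+0.29t-0.47)^2+0.217t^2-0.214|t|+0.087>0.03.\end{aligned}\tag{21}$$

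Thus (II) holds with $r=0.32>1/\pi$ in all three cases. All the $c_i$ are positive, so (IV) holds as well.

**(VIII)** *In five-loop $\overline{MS}$ QCD with $n_f=3$, $4$ or $5$ and $0<\alpha_s(\mu)\le1$, the series (2a) converges if and only if $\mu'>\mu_L$. At all such scales, eqs. (2a,b) sum to the exact solutions of the five-loop equations.*

The restriction on $\alpha_s$ is close to the best possible. The moduli of the four zeros of $B$ have product $1/c_4$, so $r_0\le c_4^{-1/4}$. For $n_f=3$ this is less than $0.365$, and by (III) the conclusion of (VIII) fails once $\alpha_s(\mu)\ge1.15$.

These results bear on the interpretation of RG summation. In ref. [1], differences between the RG summed curves and those found by direct integration were attributed to higher-loop effects captured by the summation. By (VIII), the two procedures define the same functions when given the same input, and they can differ only through truncation. For the boundary value used there, $a(m_b)\approx0.0721$ with $n_f=5$, we have $\theta<0.226$. Since $2(w-1)/w^2\le\frac12$, eq. (10) shows that the sum through $n=4$ is within $3\times10^{-5}$ of the exact five-loop $a(\mu')$ at every $\mu'\ge m_b$.

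Some questions remain open. For a general scheme and $w>1$ we have found a lower bound on $R(w)$ and its limit, but not its exact value. The radius in (VII) is not explicit. Whether the all-orders $\overline{MS}$ functions satisfy eq. (18) is not known.

## Appendix A

Here we prove (III). The function $H$ is analytic in $|x|<r_0$. Fix $r<r_0$. For $|a|\le r$, $|v-1|\le\frac12$ and large $w$, the term $y\psi(v)$ in eq. (7) is analytic and uniformly $O(\ln w/w)$. By Rouché's theorem, eq. (7) then has exactly one root with $|v-1|<\frac12$. This root is analytic in $a$ and equals $1/(wS)$ for small $a$. Hence $R(w)\ge r$ for large $w$, and

$$wS\to1\quad\text{as }w\to\infty,\qquad|a|<r_0.\tag{A.1}$$

Now suppose that $R(w)\ge r>r_0$ along some sequence $w\to\infty$. The sums $\phi_w(a)=\sum S_na^{n+1}$ are then analytic and nonconstant in the disc $D=\{|a|<r\}$. Differentiating $\int_{\phi_w}^adx/(x^2B(x))=(w-1)/a$ for small $a$ gives

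$$\frac{\phi_w'}{\phi_w^2B(\phi_w)}=\frac1{a^2}\left(w-1+\frac1{B(a)}\right),\tag{A.2}$$

and this identity between meromorphic functions extends to $D$.

Let $Z$ be the set of zeros of $x^2B(x)$, which contains at least two points. The left side of eq. (A.2) has a pole wherever $\phi_w(a)\in Z$, while the right side has poles only at $a\in Z$. On the connected set $D\setminus Z$ the functions $\phi_w$ therefore omit two fixed finite values. By Montel's theorem they form a normal family. By eq. (A.1) every limit function vanishes, so $\phi_w\to0$ locally uniformly on $D\setminus Z$.

It follows that $B(\phi_w)\to1$, and eq. (A.2) gives

$$\left(\frac1{w\phi_w}\right)'\to-\frac1{a^2}$$

locally uniformly on $D\setminus Z$. Integrating, with the constant fixed by eq. (A.1), we find $w\phi_w\to a$ locally uniformly there. The maximum principle extends this to all of $D$.

Let $x_0\in D$ be a zero of $B$. For large $w$ the value $\phi_w(x_0)\sim x_0/w$ is small and nonzero, so it is not in $Z$. The left side of eq. (A.2) is then regular at $x_0$, whereas the right side has a pole. This contradiction proves eq. (11).

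## Appendix B

Here we prove (V). A Pick function is one that is analytic, with non-negative imaginary part, in the upper half-plane. We use the following theorem [17]. For $F(\zeta)=\sum F_n\zeta^n$ with real coefficients, these conditions are equivalent:

(i) the $F_n$ are the moments of a finite positive measure on $[0,1]$;

(ii) $F$ is a Pick function that is analytic and non-negative on $(-\infty,1)$;

(iii) $\zeta F$ is a Pick function that is analytic and real on $(-\infty,1)$.

Related integral representations for the Lambert function, in its own argument, appear in ref. [18].

Put $\epsilon=ca$, $q=1/\epsilon$ and $z=qu$, so that $\dot u=1+\epsilon/u=1+1/z$. Define

$$\omega(q)=\frac{\ln(1+q)}q=\int_0^1\frac{dx}{1+xq}.$$

On $q>-1$ this function decreases strictly from $\infty$ to $0$, with $\omega(0)=1$ and $\omega(\kappa)=w$.

First let $\mathrm{Im}\,\epsilon>0$, so that $z$ starts at the point $q$ of the lower half-plane. As long as it remains there,

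$$z-\ln(1+z)=wq-\ln(1+q),\tag{B.1}$$

with principal logarithms. Suppose the solution cannot be continued within this half-plane past some finite $w_1>0$. By eq. (B.1), $z$ stays bounded and away from $-1$, so it has a real limit point $z_1\ne-1$ as $w\to w_1$.

If $z_1>-1$, the left side of eq. (B.1) tends to a number $\lambda\ge0$. Then $w_1=\omega(q)+\lambda\epsilon$ has positive imaginary part, which is impossible. If $z_1<-1$, the imaginary part of the left side tends to $\pi$. That of the right side is $w_1\mathrm{Im}\,q-\arg(1+q)<\pi$, so this too is impossible.

The solution thus exists for all $w>0$, and $\mathrm{Im}\,\dot u=\mathrm{Im}(1/z)>0$. Hence $\mathrm{Im}\,S$ has the sign of $1-w$, which is the sign of $\kappa$. The case $\mathrm{Im}\,\epsilon<0$ follows by complex conjugation.

For real $\epsilon$ the solution can end only by $u$ reaching $0$. For $\epsilon=0$ we have $u=w$, and for $-1\le\epsilon<0$ the constant solution $u=-\epsilon$ keeps $u$ positive. In the remaining cases $q>-1$ and

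$$w-\omega(q)=\int_0^u\frac{t\,dt}{t+\epsilon},\tag{B.2}$$

so $u$ reaches $0$ at $w=\omega(q)$. This point lies between $1$ and the given $w$ exactly when $q$ lies between $0$ and $\kappa$, that is, when $\zeta=\kappa\epsilon\ge1$.

Consequently $S$ and $T$ are analytic in $\zeta$ off $[1,\infty)$, and $S$ is a Pick function of $\zeta$ that is positive on $(-\infty,1)$. Criterion (ii), together with $S_0=1/w$, gives the moment formula in eq. (16). By eq. (B.2), $u\to0$ as $\zeta$ increases to $1$. The radius of convergence in $\zeta$ is therefore exactly $1$.

For the mass, again with $\mathrm{Im}\,\epsilon>0$, we have

$$\frac1\rho\ln T=\int_1^wS\,dw'=\ln(1+z)-\ln(1+q).$$

The middle expression has negative imaginary part, whether $w>1$ or $w<1$. The last expression shows that this imaginary part exceeds $-\pi$. For $-1\le\rho<0$ it follows that $\mathrm{Im}\,T>0$. Thus $(T-T_0)/\kappa$ is a Pick function of $\zeta$ that vanishes at $\zeta=0$ and is analytic and real on $(-\infty,1)$. Criterion (iii) gives the formula for $T_{n+1}$.

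## Appendix C

Here we prove (VI). Eq. (6) holds order by order in $a$ even if $B$ diverges. With $\phi(a)=aS$, it states that

$$H(a)-H(\phi(a))=U(a),\qquad U=\frac{w-u}a+c\ln u.\tag{C.1}$$

If $R(w)>0$, then $\phi$ and $U$ are analytic at $0$, with $\phi'(0)=1/w$ and $U(0)=0$. The coefficient of $a^n$ in $H$ first enters eq. (C.1) multiplied by $1-w^{-n}\ne0$. There is therefore only one formal solution without constant term.

An analytic solution is obtained by iteration, as in Koenigs' method. It is $\sum_{j\ge0}U\circ\phi^{j}$ for $w>1$ and $-\sum_{j\ge1}U\circ\phi^{-j}$ for $w<1$, where $\phi^j$ is the $j$th iterate. These sums converge geometrically near $0$. Hence $H$ converges, and so does $B=1/(1-cx+x^2H')$.

For the second assertion we follow the flow with a complex coupling, as is done in proofs of Borel summability for planar $\phi^4$ theory [19]. Let $B$ and $G$ satisfy eq. (18), and decrease $r$ until $A\sigma r\le\frac12$. Then $|B-1|\le A\sigma|x|\le\frac12$ in $D_r$. Take $a\in D_r$. As long as $a/u\in D_r$, we have $|u-w|\le(w-1)/2$, so that $|u|\ge\max(1,w/2)$ and

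$$\frac{d}{dw}\mathrm{Re}\,\frac ua\ge\frac1r-\frac{A\sigma}{|u|}>0.$$

Thus $a/u$ never leaves $D_r$, and $S$ and $T$ are analytic in $D_r$ for all $w\ge1$.

Fix $N\ge1$. Let $\tilde B$ and $\tilde G$ consist of the terms of $B$ and $G$ of degree less than $N$, and let $\tilde u$, $\tilde S$, $\tilde T$ be the corresponding solutions of eq. (3). Their Taylor coefficients agree with those of eq. (2) below order $N$. Choose $\eta>0$ with $\sigma\eta\le\frac12$ and $4A\sigma\eta\le\frac12$. Eq. (18) implies $|c_k|,|g_k|\le A\sigma^kk!$, and $k!\le N^{k-1}$ for $1\le k\le N$. For $|x|\le\eta/N$ we therefore have

$$|\tilde B'|,\ |\tilde G'|\le A\sigma\sum_{k\ge1}k\,2^{1-k}=4A\sigma,\qquad|\tilde B-1|,\ |\tilde G-1|\le\tfrac12.$$

By (II), $\tilde S$ and $\tilde T$ are analytic for $|a|\le\eta/N$, and again $|\tilde u|\ge\max(1,w/2)$.

Below, $C$ denotes constants independent of $N$, $a$ and $w$. We have $|\dot u-1|\le C/w$, and hence $|u-w|\le C\ln w$. It follows that

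$$\left|\frac{d}{dw}\ln(w^{-\rho}T)\right|=|\rho|\left|\frac{G(a/u)}u-\frac1w\right|\le C\,\frac{1+\ln w}{w^2},$$

which is integrable on $w\ge1$. The same estimates hold for $\tilde u$ and $\tilde T$. So $wS$, $w^{-\rho}T$, $w\tilde S$ and $w^{-\rho}\tilde T$ are all bounded by $C$. Cauchy's estimate gives

$$|wS_n|,\ |w^{-\rho}T_n|\le C(N/\eta)^n,\qquad n<N.\tag{C.2}$$

For $|a|\le\eta/(2N)$ it also shows that the remainders of $w\tilde S$ and $w^{-\rho}\tilde T$ after $N$ terms are at most $C(N|a|/\eta)^N$.

We now compare the two solutions for $a\in D_r$ with $|a|\le\eta/(2N)$. Writing $\Delta=A\sigma^NN!\,|a|^N$, we have

$$\left|\frac{d}{dw}(u-\tilde u)\right|\le\frac{\Delta}{|u|^N}+4A\sigma|a|\,\frac{|u-\tilde u|}{|u\tilde u|}\le\frac{2\Delta}w+\frac{2|u-\tilde u|}{w^2}.$$

Gronwall's inequality gives $|u-\tilde u|\le C\Delta\ln w$. Therefore

$$w|S-\tilde S|\le C\Delta,\qquad\left|\frac{G(a/u)}u-\frac{\tilde G(a/\tilde u)}{\tilde u}\right|\le C\Delta\,\frac{1+\ln w}{w^2}.$$

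Integrating the second inequality gives $w^{-\rho}|T-\tilde T|\le C\Delta$. In this range of $a$, the remainders of $wS$ and $w^{-\rho}T$ after $N$ terms are thus at most $C\Delta+C(N|a|/\eta)^N$.

For $a\in D_r$ with $|a|>\eta/(2N)$, boundedness and eq. (C.2) show directly that these remainders are at most $C(N+1)(2N|a|/\eta)^N$. Since $N^N\le e^NN!$ and $N+1\le2^N$, both estimates have the form of eq. (18), with constants independent of $w$.
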